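\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}

\title{Tight Bounds for Approximate Equilibria\\ in Directed Connection Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximate pure Nash equilibria ($\alpha$-PNE) of connection games, in which $n$ players jointly buy a network and may split the price of each edge in any way. Anshelevich, Dasgupta, Tardos and Wexler proved that on undirected graphs a $3$-PNE always exists, and can be chosen to buy an optimal network. We resolve the corresponding problem for directed graphs. No constant suffices there: the smallest factor that guarantees existence is $(1+o(1))\,n/\ln n$.

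For equilibria that buy an optimal network we determine the threshold exactly, for every $n\ge2$. It is the root $\beta_n>1$ of $\beta(1-1/\beta)^{n-1}=1$. The upper bound holds in all resource buying games with fixed costs, and the lower bounds hold in acyclic networks.

Finally, we consider players who each connect a single source--sink pair. For them a $(1+\varepsilon)\beta_n$-PNE can be computed in polynomial time, while an $\tilde\Omega(n^{1/6})$-PNE need not exist. For every constant $\alpha$, it is NP-hard to distinguish such games with an exact equilibrium from games with no $\alpha$-PNE.
\end{abstract}

\section{Introduction}

\emph{Connection games}, introduced by Anshelevich, Dasgupta, Tardos and Wexler~\cite{ADTW}, are a basic model of network formation without a central authority. Each player needs certain nodes to be connected and announces how much she will contribute to each edge. An edge is built once the contributions cover its price, and from then on everybody may use it. No sharing rule is imposed, so a player is free to ride on the investments of the others.

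Free riding can prevent the players from ever agreeing, and pure Nash equilibria fail to exist even with two players. One therefore looks for \emph{$\alpha$-approximate} pure Nash equilibria ($\alpha$-PNE), in which nobody can cut her expenses by more than a factor $\alpha$. The central theorem of~\cite{ADTW} is that on undirected graphs a small tolerance is enough: every optimal network is bought by some $3$-PNE, however many players there are. Its proof relies on optimal networks being forests whose edges can be traversed both ways. Does a constant tolerance still suffice when the links are directed? If not, how much is needed to reach an agreement, and how much to agree on an optimal network?

\subsection{Related Work}

Besides the upper bound of $3$, Anshelevich et al.~\cite{ADTW} showed that a factor approaching $3/2$ may be needed to buy an optimal undirected network. They also proved that deciding the existence of an exact equilibrium is NP-complete, and that optimal exact equilibria exist when each player connects one terminal to a common source. Hoefer~\cite{HoeferTree} studied exact and approximate equilibria of undirected games in which all feasible networks are connected.

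The model has since been extended to other requirements. Cardinal and Hoefer~\cite{CH} considered covering and facility location games. For set cover they obtained $f$-PNE, where $f$ bounds the number of sets containing an element. Harks and Peis~\cite{HP} defined general \emph{resource buying games} and identified matroids as the structure that guarantees exact equilibria under nonincreasing marginal costs. Strong equilibria were studied by Epstein, Feldman and Mansour~\cite{EFM}, and Hoefer~\cite{HoeferStrong} derived them from LP duality when a suitable relaxation is integral. If equal sharing is imposed on the users of each edge, exact equilibria always exist, also in directed graphs~\cite{ADKTWR}.

For arbitrary sharing in general directed graphs, we know of no earlier result that either establishes or excludes a constant factor.

\subsection{Our Results and Techniques}

The model is given in Section~\ref{sec:model}. As in~\cite{ADTW}, a player may have several terminals. In Section~\ref{sec:gadget} we construct acyclic $n$-player games that have no $\alpha$-PNE for $\alpha<(1-o(1))\,n/\ln n$ (Theorem~\ref{th:nonexistence}). Together the players are forced to buy almost all of a long path. Each of them, however, is content with a small random portion of it, and so can avoid nearly all of her payments wherever she has placed them.

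Section~\ref{sec:pairs} treats players with one terminal each. Their routes must be long, and we must keep them from switching onto each other's routes. Taking a random lift of a system of unique paths, we rule out $\alpha$-PNE for $\alpha$ up to $\Omega(n^{1/6}/\ln^{4/3}n)$ (Theorem~\ref{th:pairs}). In Section~\ref{sec:hardness} we show that deciding whether such a game has an $\alpha$-PNE is NP-complete for every fixed rational $\alpha\ge1$ (Theorem~\ref{th:hardness}).

Section~\ref{sec:general} contains the positive results, which need no network structure. Every optimal solution of a resource buying game is bought by a $\beta_n$-PNE (Theorem~\ref{th:existence}), where
\[
\beta_2=2,\qquad \beta_3\approx2.618,\qquad \beta_4\approx3.148,\qquad \beta_n\sim\frac{n}{\ln n}.
\]
In fact $n$ can be replaced by the largest number of players interested in any one resource. The proof turns a dual certificate of instability into a cheaper solution, by letting all players whose dual weight reaches a random threshold deviate independently. For optimal networks the factor $\beta_n$ is best possible for every $n$ (Theorem~\ref{th:tight}). By Theorem~\ref{th:nonexistence} it remains asymptotically best possible when any network is allowed. For players with one terminal each, the proof also yields a polynomial-time algorithm (Theorem~\ref{th:algorithm}).

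\section{Model and Notation}\label{sec:model}

A \emph{resource buying game} (with fixed costs) has $n$ players and a finite set $E$ of resources with costs $c_e\ge0$. We call $e$ \emph{free} if $c_e=0$ and \emph{costly} otherwise. Player $i$ has a nonempty family $\F_i\subseteq2^E$ of sets that \emph{satisfy} her, closed under taking supersets. Its minimal members are her \emph{configurations}. A set is \emph{feasible} if it satisfies all players, and \emph{optimal} if it is feasible and of minimum cost. For a vector $f$ indexed by $E$ we write $f(S)=\sum_{e\in S}f(e)$.

A strategy of player $i$ is a payment vector $p_i\in\mathbb{R}_{\ge0}^E$. The set \emph{bought} by a profile $p$ consists of all $e$ with $\sum_ip_i(e)\ge c_e$. It contains every free resource, and we also say that $p$ buys $X$ if the bought set and $X$ have the same costly resources. Player $i$ has cost $p_i(E)$ if the bought set satisfies her, and infinite cost otherwise. Her best response thus costs
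\begin{equation}\label{eq:br}
b_i(p)=\min_{S\in\F_i}\ \sum_{e\in S}\max\Bigl\{0,\ c_e-\sum_{j\ne i}p_j(e)\Bigr\}.
\end{equation}
For $\alpha\ge1$, the profile $p$ is an \emph{$\alpha$-PNE} if the bought set is feasible and
\[
p_i(E)\le\alpha\, b_i(p)\qquad\text{for all players }i.
\]
A $1$-PNE is an \emph{exact} equilibrium.

Let $N_e$ be the set of players having a configuration that contains $e$. The game has \emph{overlap} at most $\Delta$ if $|N_e|\le\Delta$ for every costly $e$. Every game has overlap at most $n$.

In a \emph{directed connection game}, $E$ is the edge set of a digraph. Player $i$ has a source $s_i$ and a set of terminals, and an edge set satisfies her if it contains a path from $s_i$ to each of them. If every player has a single terminal, called her \emph{sink}, we speak of a \emph{pair game}. In computational statements all costs are rational.

Finally, for $n\ge2$ let $\beta_n$ be the unique $\beta>1$ with
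\begin{equation}\label{eq:beta}
\Bigl(1-\frac1\beta\Bigr)^{n-1}=\frac1\beta .
\end{equation}
Thus $1/\beta_n$ is the zero of the function $(1-u)^{n-1}-u$, which is strictly decreasing on $[0,1]$. At $u=\gamma\ln n/n$, with $\gamma>0$ fixed, we have $(1-u)^{n-1}=n^{-\gamma+o(1)}$. For large $n$ the function is therefore positive there if $\gamma<1$ and negative if $\gamma>1$. Hence $\beta_n\sim n/\ln n$.

\section{The Nonexistence Gadget}\label{sec:gadget}

Fix integers $\ell\ge1$ and $q>r\ge1$, and put $u=r/q$. We define a directed connection game $\G(\ell,q,r)$ with $\ell$ players.

The \emph{backbone} is a directed path $x_1,y_1,x_2,y_2,\dots,x_{q^\ell},y_{q^\ell}$. Each edge $(x_k,y_k)$ costs $q^{-\ell}$, so the backbone costs $1$. All other edges of the game are free. For $j=0,\dots,\ell$, divide the costly edges into $q^j$ consecutive groups of equal size, the \emph{blocks of level $j$}. A block of level $j-1$ is the union of $q$ blocks of level $j$, its \emph{children}. The \emph{entry} of a block is the tail of its first edge, and its \emph{exit} is the head of its last edge.

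The source $s_j$ of player $j\in\{1,\dots,\ell\}$ has an edge to the entry of every block of level $j$. For every block $B$ of level $j-1$ and every set $Q$ of $q-r+1$ children of $B$, player $j$ has a terminal $t_{B,Q}$. It receives an edge from the exit of each block in $Q$. The resulting graph is acyclic. The blocks are a version of the partition systems used for set cover~\cite{Feige}, laid out along a path.

For $r=1$ we also define a pair game $\G'(\ell,q)$ on the same backbone. It has one player for each block $B$ of level less than $\ell$. Her own source has edges to the entries of the children of $B$, and her own sink has edges from their exits. All her paths stay within $B$, so this game has overlap at most $\ell$.

\begin{lemma}\label{lem:cover}
Let $X$ contain all free edges. In $\G(\ell,q,r)$, the set $X$ satisfies player $j$ if and only if it contains at least $r$ children of every block of level $j-1$. In $\G'(\ell,q)$, it satisfies the player of $B$ if and only if it contains a child of $B$. In both games, a feasible $X$ misses backbone edges of total cost at most $(1-u)^\ell$.
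\end{lemma}

\begin{proof}
Sources have no incoming edges and terminals have no outgoing ones. Hence a path from $s_j$ to $t_{B,Q}$ follows the backbone, apart from its first and last edge. It leaves at the exit of some $C\in Q$, and it enters at the entry of $C$ or of an earlier block of level $j$. So it traverses all of $C$. Conversely, each $C\in Q$ with $C\subseteq X$ provides such a path. Thus player $j$ is satisfied exactly when every $Q$ has a member contained in $X$. This says that each $B$ has at most $q-r$ children not contained in $X$. The same argument applies to $\G'(\ell,q)$.

Now let $X$ be feasible, and let $m_j$ be the largest fraction of a block of level $j$ that is missing from $X$. Then $m_\ell\le1$ and $m_{j-1}\le(1-u)m_j$, which gives $m_0\le(1-u)^\ell$.
\end{proof}

The next lemma turns such a covering property into instability.

\begin{lemma}\label{lem:average}
Let $H$ be a set of costly resources in a resource buying game. Suppose that each player $i$ has a random satisfying set $S_i$ whose costly resources lie in $H$, and that for all $e\in H$,
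\[
\max_i\Pr[e\in S_i]\le u\qquad\text{and}\qquad\sum_i\Pr[e\in S_i]\le\sigma .
\]
If $X$ is the set bought by an $\alpha$-PNE and $c(X)>0$, then
\[
\frac1\alpha\le u+\sigma\,\frac{c(H\setminus X)}{c(X)} .
\]
\end{lemma}

\begin{proof}
Let $p$ be the equilibrium. The term of $e$ in~\eqref{eq:br} is zero if $e$ is free, at most $p_i(e)$ if $e\in X$, and at most $c_e$ in any case. Averaging over $S_i$ gives
\begin{equation}\label{eq:individual}
\frac{p_i(E)}{\alpha}\le b_i(p)\le u\,p_i(E)+\sum_{e\in H\setminus X}c_e\Pr[e\in S_i].
\end{equation}
Sum over the players and divide by $\sum_ip_i(E)$, which is at least $c(X)$.
\end{proof}

\begin{theorem}\label{th:nonexistence}
For every $n\ge2$ and every rational $u\in(0,1)$, there is an acyclic directed connection game with $n$ players that has no $\alpha$-PNE for any
\begin{equation}\label{eq:lower}
\alpha<\frac1u\Bigl(1+\frac{n(1-u)^n}{1-(1-u)^n}\Bigr)^{-1}.
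\end{equation}
For a suitable $u$ this bound is $(1-o(1))\,n/\ln n$. Moreover, there are acyclic pair games of overlap at most $\Delta$ with no $\alpha$-PNE for $\alpha<(1-o(1))\,\Delta/\ln\Delta$.
\end{theorem}

\begin{proof}
Write $u=r/q$ and take $\G(n,q,r)$. Let $S_j$ consist of the free edges and of $r$ distinct, uniformly random children of each block of level $j-1$. By Lemma~\ref{lem:cover}, it satisfies player $j$. It contains each costly edge with probability $u$. So Lemma~\ref{lem:average} applies, with $H$ the set of all costly edges and $\sigma=nu$.

Put $\eta=(1-u)^n$. By Lemma~\ref{lem:cover}, the set $X$ bought by an $\alpha$-PNE has $c(H\setminus X)\le\eta$ and $c(X)\ge1-\eta$. Hence
\[
\frac1\alpha\le u\Bigl(1+\frac{n\eta}{1-\eta}\Bigr),
\]
which is incompatible with~\eqref{eq:lower}.

For the asymptotics take $r=1$ and $q=\lfloor n/(\ln n+\ln\ln n)\rfloor$. Then $\eta\le e^{-n/q}\le1/(n\ln n)$, and the bound in~\eqref{eq:lower} is $q/(1+O(1/\ln n))$.

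For the last claim use $\G'(\Delta,q)$, and let the player of $B$ choose a uniformly random child of $B$. The same calculation applies, with $\Delta$ in place of $n$.
\end{proof}

\section{Source--Sink Pairs}\label{sec:pairs}

The number of players of $\G'(\Delta,q)$ is exponential in $\Delta$. We now construct pair games in which the necessary factor is polynomial in the number of players. To control the available paths we use directions in convex position, a device due to Hesse~\cite{Hesse} and to Coppersmith and Elkin~\cite{CE}.

Fix an integer $q\ge5$ and let
\[
D=\lceil4q\ln q\rceil,\qquad L=\lfloor D^2/q\rfloor+1,\qquad \Gamma=\Z_{LD}\times\Z_{LD^2}.
\]
For $a\in\{0,\dots,D-1\}$ let $v_a=(a,a^2)$. A \emph{site} is a pair $(j,x)$ with $1\le j\le L$ and $x\in\Gamma$. Each site has $q$ edges of cost $1$, numbered $1,\dots,q$. All these edges are pairwise vertex-disjoint, and they are the only costly edges.

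There is one player for each pair $(x,a)\in\Gamma\times\{0,\dots,D-1\}$, so that $n=D|\Gamma|=L^2D^4$. Her \emph{line} consists of the sites $(j,x+jv_a)$ for $j=1,\dots,L$. Through each site passes exactly one line for each value of $a$.

Player $i$ has her own source $s_i$ and sink $t_i$, and permutations $\pi_{i,1},\dots,\pi_{i,L}$ of $\{1,\dots,q\}$, to be chosen below. For $k=1,\dots,q$, her $k$-th \emph{route} starts at $s_i$, traverses edge $\pi_{i,j}(k)$ of the $j$-th site of her line for $j=1,\dots,L$, and ends at $t_i$. We add the free edges needed to join up these routes, and no others. The graph is acyclic and has $M=qL|\Gamma|$ costly edges.

\begin{lemma}\label{lem:routes}
The only $s_i$--$t_i$ paths are the $q$ routes of player $i$. The permutations can be chosen so that every feasible set misses fewer than $M/D$ costly edges.
\end{lemma}

\begin{proof}
Let $i=(x,a)$. An $s_i$--$t_i$ path begins in site $(1,x+v_a)$ and ends in site $(L,x+Lv_a)$. In between, its $j$-th step from one site to the next adds some vector $v_{a_j}$. Therefore
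\[
\sum_{j=1}^{L-1}v_{a_j}=(L-1)v_a\qquad\text{in }\Gamma .
\]
As integer vectors both sides lie in $[0,LD)\times[0,LD^2)$, so the equality holds in $\Z^2$. It follows that $\sum_j(a_j-a)^2=0$, and all $a_j$ equal $a$. A site and a direction determine a player, so each step uses a free edge added for player $i$. Exactly one such edge leaves each costly edge on her line. Hence the path is one of her routes.

For the second claim, draw all permutations independently and uniformly. The number $h=M/D$ is an integer, and $h=qLn/D^2>n$. Fix a route index for each player and a set $Z$ of $h$ costly edges. At each site the $D$ chosen routes use independent uniform edges, and different sites are independent. If a site contains $z$ edges of $Z$, all of them are missed with probability
\[
(1-z/q)^D\le e^{-zD/q}\le q^{-4z}.
\]
So the chosen routes miss $Z$ with probability at most $q^{-4h}$.

There are $q^n$ choices of route indices. There are $\binom Mh\le(eD)^h\le q^{3h}$ choices of $Z$, where we used $q\ge5$. The union bound gives total probability at most $q^{n-h}<1$. Thus for some permutations, every choice of one route per player misses fewer than $h$ costly edges. By the first claim, every feasible set contains such a choice.
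\end{proof}

\begin{theorem}\label{th:pairs}
There is a constant $\kappa>0$ such that, for all large $n$, some acyclic pair game with $n$ players has no $\alpha$-PNE for any $\alpha<\kappa\,n^{1/6}/\ln^{4/3}n$.
\end{theorem}

\begin{proof}
Take the permutations of Lemma~\ref{lem:routes}, and let $S_i$ be a uniformly random route of player $i$. Lemma~\ref{lem:average} applies with $u=1/q$ and $\sigma=D/q$. The existence of an $\alpha$-PNE therefore implies
\[
\frac1\alpha\le\frac1q+\frac Dq\cdot\frac{M/D}{M-M/D}\le\frac3q .
\]
The game has $L^2D^4=O(q^6\ln^8q)$ players. Given $n$, choose the largest $q$ for which this number is at most $n$. Then $q=\Omega(n^{1/6}/\ln^{4/3}n)$. To reach exactly $n$ players, add players whose source and sink are joined by an isolated free edge. They change neither $u$ nor $\sigma$.
\end{proof}

\section{Hardness of Existence}\label{sec:hardness}

To obtain hardness, we give the players of a nonexistence gadget an outside option that is viable only on yes-instances. Christodoulou et al.~\cite{CGGPW} used this method to obtain a gap between exact and approximate equilibria in weighted congestion games. Our outside option is a set cover instance, and we need the following result.

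\begin{lemma}[Feige, Lov\'asz and Tetali~\cite{FLT}, building on~\cite{Feige}]\label{lem:setcover}
Fix $\gamma\ge1$. Given a universe of $m$ elements and a family of subsets, all of the same size $d$, it is NP-hard to distinguish the following cases:
\begin{itemize}
\item (yes) some $m/d$ of the sets partition the universe;
\item (no) no collection of at most $\gamma m/d$ sets covers the universe.
\end{itemize}
\end{lemma}

In~\cite{FLT} this appears in a stronger form, as a statement about covering the hyperedges of a regular uniform hypergraph by vertices.

\begin{theorem}\label{th:hardness}
For every fixed $\alpha\ge1$, it is NP-hard to distinguish acyclic pair games that have an exact equilibrium from those that have no $\alpha$-PNE. If $\alpha$ is rational, deciding whether a pair game has an $\alpha$-PNE is NP-complete.
\end{theorem}

\begin{proof}
Take an instance of Lemma~\ref{lem:setcover} with $\gamma=\alpha$. Let $q=\lceil2\alpha\rceil$, and let $\ell$ be the least positive integer with
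\begin{equation}\label{eq:ell}
\eta:=(1-1/q)^\ell<\frac1{m\ell+1}.
\end{equation}
Since $q$ is constant, $\ell=O(\log m)$ and $q^\ell$ is polynomial in $m$.

Start from $\G'(\ell,q)$. Replace the player of each block $B$ by $m$ copies $(a,B)$, one for each element $a$. Each copy has her own source and sink, attached to the common backbone as before. For each set $A$ of the family, add an edge $f_A$ of cost $d\ell/q$ on two new nodes. Whenever $a\in A$, add free edges from the source of every player $(a,B)$ to the tail of $f_A$, and from the head of $f_A$ to her sink.

Let $g_B$ be the cost of one child of $B$. The values $g_B$ sum to $1/q$ over the blocks of any one level below $\ell$. Hence $\sum_Bg_B=\ell/q$.

\medskip\noindent\emph{Case 1: The set system is a yes-instance.}
Let player $(a,B)$ pay $g_B$ for $f_A$, where $A$ is the member of the partition that contains $a$. Each of these edges receives exactly $d\ell/q$, and all players are satisfied. Keeping her edge costs the player $g_B$. Any other set edge available to her has received no payment and costs $d\ell/q\ge g_B$. Any path along the backbone costs at least $g_B$. So the profile is an exact equilibrium.

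\medskip\noindent\emph{Case 2: The set system is a no-instance.}
Suppose that $X$ is the set bought by an $\alpha$-PNE. Player $(a,B)$ can always buy a child of $B$, so she pays at most $\alpha g_B$. The total payment is at most $\alpha m\ell/q$, and hence at most $\alpha m/d$ set edges are bought. Some element $a$ is not covered by the corresponding sets, and all players $(a,B)$ must use the backbone. By Lemma~\ref{lem:cover}, $X$ misses backbone edges of cost at most $\eta$.

Apply Lemma~\ref{lem:average} to all players, each choosing a uniformly random child of her block. Here $H$ is the set of costly backbone edges, $u=1/q$ and $\sigma=m\ell/q$. Using~\eqref{eq:ell} we reach the contradiction
\[
\frac1\alpha\le\frac1q\Bigl(1+\frac{m\ell\eta}{1-\eta}\Bigr)<\frac2q\le\frac1\alpha .
\]

\medskip
It remains to show membership in NP. Given an $\alpha$-PNE with bought set $X$, lower the payments until each edge of $X$ is paid exactly and nothing else is paid. No player's cost increases and no best response becomes cheaper, so we still have an $\alpha$-PNE. For such payments the equilibrium conditions read
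\[
p_i(E)\le\alpha\bigl(p_i(S)+c(S\setminus X)\bigr)
\]
for every player $i$ and every path $S$ from her source to her sink. These linear inequalities can be separated by shortest path computations. Their solvability can thus be tested in polynomial time by the ellipsoid method~\cite{GLS}, and a feasible set $X$ that passes the test is a certificate.
\end{proof}

\section{General Resource Buying Games}\label{sec:general}

We now turn to upper bounds, and allow arbitrary requirements.

\begin{theorem}\label{th:existence}
Let $\Delta\ge2$. In a resource buying game of overlap at most $\Delta$, every optimal set is bought by a $\beta_\Delta$-PNE. In particular, every directed connection game with $n\ge2$ players has a $\beta_n$-PNE that buys an optimal network.
\end{theorem}

We derive this from a quantitative statement, which will also give the algorithm. Fix $\alpha\ge\beta_\Delta$ and put $u=1/\alpha$. By~\eqref{eq:beta} and monotonicity,
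\begin{equation}\label{eq:u}
(1-u)^{\Delta-1}\ge u .
\end{equation}
For a feasible set $X$, let $P(X)$ be the polytope of profiles that pay exactly $c_e$ in total for each $e\in X$ and nothing for other resources. For $p\in P(X)$, formula~\eqref{eq:br} becomes
\begin{equation}\label{eq:brX}
b_i(p)=\min_S\ \bigl(p_i(S)+c(S\setminus X)\bigr),
\end{equation}
where $S$ ranges over the configurations of $i$. We measure the instability of $X$ by
\begin{equation}\label{eq:tau}
\tau(X)=\min_{p\in P(X)}\ \max_{i,S}\ \bigl(u\,p_i(E)-p_i(S)-c(S\setminus X)\bigr).
\end{equation}
If $\tau(X)\le0$, a minimizer is an $\alpha$-PNE that buys $X$.

\begin{lemma}\label{lem:improve}
If $X$ is an inclusion-minimal feasible set with $\tau(X)>0$, then some feasible set costs at most $c(X)-\tau(X)$.
\end{lemma}

\begin{proof}
For each player fix a configuration $K_i\subseteq X$. By minimality $X=\bigcup_iK_i$, so $N_e\ne\emptyset$ for all $e\in X$. Let $X^+$ be the set of costly resources in $X$.

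By the minimax theorem there is a probability distribution $y$ on the pairs $(i,S)$ such that
\[
\tau(X)=\min_{p\in P(X)}\ \sum_{i,S}y_{i,S}\bigl(u\,p_i(E)-p_i(S)-c(S\setminus X)\bigr).
\]
Put $W_i=\sum_Sy_{i,S}\in[0,1]$. Let $S_1,\dots,S_n$ be independent random configurations with $\Pr[S_i=S]=y_{i,S}/W_i$, taking $S_i=K_i$ if $W_i=0$. Write
\[
x_i(e)=\Pr[e\in S_i]\qquad\text{and}\qquad a_i=\Ex\bigl[c(S_i\setminus X)\bigr].
\]
The minimization over $p$ splits over the resources, so
\begin{equation}\label{eq:dual}
\tau(X)=\sum_{e\in X^+}c_ez_e-\sum_iW_ia_i,
\qquad\text{where }z_e=\min_iW_i\bigl(u-x_i(e)\bigr).
\end{equation}

For $e\in X^+$ define
\[
w_e=\min_{i\in N_e}W_i\qquad\text{and}\qquad\rho_e=\prod_{i\in N_e}\bigl(1-x_i(e)\bigr).
\]
We claim that
\begin{equation}\label{eq:key}
w_e\rho_e\ge z_e .
\end{equation}
This is clear if $z_e\le0$. Otherwise $x_i(e)<u$ for all $i$. Let $j\in N_e$ attain $w_e$. There are at most $\Delta-1$ other players in $N_e$, so~\eqref{eq:u} gives
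\[
\rho_e\ge\bigl(1-x_j(e)\bigr)(1-u)^{\Delta-1}\ge\bigl(1-x_j(e)\bigr)u\ge u-x_j(e).
\]
Multiplying by $W_j=w_e$ proves~\eqref{eq:key}.

For a threshold $\theta\in(0,1]$ consider the random feasible set
\[
X_\theta=\bigcup_{i:\,W_i\ge\theta}S_i\ \cup\bigcup_{i:\,W_i<\theta}K_i .
\]
Its resources outside $X$ have expected cost at most $\sum_{i:\,W_i\ge\theta}a_i$. If $e\in X^+$ and $\theta\le w_e$, then all players of $N_e$ use their random configurations, and no configuration of another player contains $e$. In that case $e\notin X_\theta$ with probability $\rho_e$. Therefore
\[
c(X)-\Ex\bigl[c(X_\theta)\bigr]\ \ge\sum_{e\in X^+:\,w_e\ge\theta}c_e\rho_e\ -\sum_{i:\,W_i\ge\theta}a_i .
\]
Integrating over $\theta$, and then using~\eqref{eq:key} and~\eqref{eq:dual}, we obtain
\begin{equation}\label{eq:integral}
\int_0^1\Bigl(c(X)-\Ex\bigl[c(X_\theta)\bigr]\Bigr)\,d\theta\ \ge\sum_{e\in X^+}c_ew_e\rho_e-\sum_iW_ia_i\ \ge\ \tau(X).
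\end{equation}
Hence some realization of some $X_\theta$ costs at most $c(X)-\tau(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
Take $\alpha=\beta_\Delta$, and let $X$ be a minimal feasible subset of the given optimal set. The two sets have the same costly resources. By optimality and Lemma~\ref{lem:improve}, $\tau(X)\le0$.
\end{proof}

Theorems~\ref{th:nonexistence} and~\ref{th:existence} together show that the existence threshold for directed connection games is $(1+o(1))\,n/\ln n$. For optimal networks, the upper bound is exact.

\begin{theorem}\label{th:tight}
For every $n\ge2$ and $1\le\alpha<\beta_n$, there is an acyclic directed connection game with $n$ players in which no $\alpha$-PNE buys an optimal network.
\end{theorem}

\begin{proof}
Choose a rational $u=r/q$ with $1/\beta_n<u<1/\alpha$. Then $(1-u)^{n-1}<u$. Add to $\G(n-1,q,r)$ a player $n$ with a new source $s_n$ and a single new terminal $t_n$. Free edges join $s_n$ to the first node of the backbone, and its last node to $t_n$. There is also a \emph{bypass} edge $(s_n,t_n)$ of cost $u$.

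The backbone and the free edges form a feasible network of cost $1$. By Lemma~\ref{lem:cover}, a feasible network containing the bypass costs at least $u+1-(1-u)^{n-1}>1$. So an optimal network omits the bypass, and it must contain the whole backbone to satisfy player $n$.

Suppose that an $\alpha$-PNE $p$ buys such a network. For $j<n$, use the random set $S_j$ from the proof of Theorem~\ref{th:nonexistence}. As in~\eqref{eq:individual}, and because the whole backbone is bought, we get $p_j(E)\le\alpha u\,p_j(E)$. Since $\alpha u<1$, these players pay nothing. Player $n$ then pays at least $1$, although the bypass would cost her at most $u<1/\alpha$. This is a contradiction.
\end{proof}

Optimal networks are hard to compute, but they are not needed for finding an equilibrium. Like the algorithms of~\cite{ADTW}, ours either finds payments for the current network or replaces it by a substantially cheaper one.

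\begin{theorem}\label{th:algorithm}
Given a pair game, a bound $\Delta\in\{2,\dots,n\}$ on its overlap, a feasible set $X_0$ and a rational $\varepsilon\in(0,1]$, one can compute a $(1+\varepsilon)\beta_\Delta$-PNE of total payment at most $c(X_0)$ in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

\begin{proof}
Let $\delta=\varepsilon/7$. Find a rational $\alpha\in[\beta_\Delta,(1+\delta)\beta_\Delta]$ by bisection, and put $\lambda=\delta^2/(\alpha n^2)$. Starting from $X=X_0$, repeat the following step.

Prune $X$ to a minimal feasible set. If $c(X)=0$, output zero payments. Otherwise solve the linear program~\eqref{eq:tau}. Its constraints are separated by shortest path computations, so the ellipsoid method finds an optimal $p$ and an optimal dual solution $y$ of polynomial support~\cite{GLS}. If $\tau(X)\le\lambda c(X)$, stop. If not, note that the thresholds $\theta$ give at most $n+1$ different distributions of $X_\theta$. By independence, the expected cost of each can be computed edge by edge, also after some of the $S_i$ have been fixed. Take the best threshold, and fix the $S_i$ one at a time without increasing the conditional expectation. By~\eqref{eq:integral}, this gives a feasible set of cost at most $(1-\lambda)c(X)$, which replaces $X$.

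The cost of $X$ is either zero or at least the smallest positive edge cost. Hence the number of steps is polynomial.

When the loop stops, $b_i(p)\ge p_i(E)/\alpha-\lambda c(X)$ for all $i$. Call player $i$ \emph{small} if $p_i(E)<\delta c(X)/n^2$. Every other player has
\[
b_i(p)\ge(1-\delta)\,p_i(E)/\alpha .
\]
A player with the largest payment pays at least $c(X)/n$ and is not small. Transfer to her all payments of the small players, edge by edge. These amount to at most $\delta c(X)/n$, so her payment grows by a factor of at most $1+\delta$.

The new profile lies in $P(X)$, and the small players pay nothing in it. By~\eqref{eq:brX}, no other player's best response has become cheaper. The profile is therefore an equilibrium with factor at most
\[
\alpha\,\frac{1+\delta}{1-\delta}\le\beta_\Delta\,\frac{(1+\delta)^2}{1-\delta}\le(1+\varepsilon)\beta_\Delta .\qedhere
\]
\end{proof}

\section{Discussion and Future Directions}

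Directing the edges raises the tolerance needed in connection games from a constant to $(1+o(1))\,n/\ln n$, and to exactly $\beta_n$ if the network is to be optimal. Thus acyclic networks are, asymptotically, as unstable as arbitrary resource buying games. In the worst case, giving up optimality does not even improve the leading constant.

We leave two questions open. For pair games our bounds are asymptotically tight in terms of the overlap, but in terms of the number of players the threshold is only known to lie between $\tilde\Omega(n^{1/6})$ and $\beta_n$. A smaller system of unique paths in Section~\ref{sec:pairs}, with the same $L$ and $D$, would raise the exponent. Second, when any network is allowed, we have determined the threshold only asymptotically. Its exact value for a given $n$ lies between~\eqref{eq:lower} and $\beta_n$, and we do not know it even for two players.

\end{document}
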